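# Refined Similarity in the Joint Cascade of Energy and Helicity: An Exact Criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the local fluxes of energy and helicity in a homogeneous incompressible flow scale like the cube of the velocity increments. At each order $p\ge2$ and for almost every filter, Kraichnan's refined similarity relation holds for the energy flux unless the events dominating the structure function become parallel shear flows at small scales. It holds for the helicity flux unless they become parallel or planar flows. These conditions are both necessary and sufficient. In particular, if the three principal turbulent stresses scale alike, then the energy flux, the helicity flux and the velocity share their exponents. The proof rests on a classification of the fields that carry no flux. Isotropic filters have further blind spots, one of which makes the helicity flux appear the more intermittent.

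---

Three-dimensional turbulence carries two quadratic invariants of the Euler equations to small scales. One is the kinetic energy and the other is the *helicity* [1],

$$H=\int d\mathbf x\;\mathbf u\cdot\boldsymbol\omega,\qquad \boldsymbol\omega=\nabla\times\mathbf u .\tag{1}$$

This *joint cascade* was predicted in [2]. Kraichnan [3] proposed that the intermittency of the velocity is that of the local energy flux, a statement known as his *refined similarity hypothesis* (RSH). Chen, Chen, Eyink and Holm [4] tested it in a $512^3$ simulation and extended the test to helicity. They found that the energy flux has the exponents of the velocity increments, and that the helicity flux has smaller ones. Later simulations examined the fluctuations of both fluxes in more detail [5], and the conjectured hidden scale invariance of [6] would give common exponents to observables of equal degree. The rigorous theory is one-sided. The fluxes are bounded by cubes of increments, so their exponents are at least those of the velocity [7,8]. No reverse bound can hold for all fields, because the fluxes vanish in a shear flow, however rough. Vreman [9] listed several types of flow with no subgrid energy transfer, but we know of no result saying which flows can obstruct the RSH. In this Letter we find all of them, for both invariants and for generic filters, and prove the reverse bound in every other case.

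Let $\mathbf u$ be a statistically homogeneous, divergence-free, locally square-integrable field on $\mathbb R^3$. A periodic Navier–Stokes flow with space-time averaging is an example. Fix $p\ge2$, write $\|f\|_p=\langle|f|^p\rangle^{1/p}$, and define

$$S_p(\Delta)=U(\Delta)^p=\sup_{|\mathbf r|\le\Delta}\langle|\mathbf u(\mathbf x+\mathbf r)-\mathbf u(\mathbf x)|^p\rangle ,\tag{2}$$

assumed finite and nonzero. Our only scaling assumption is that, for fixed $0<s\le1/4$ and $C_*$, and at the scales $\Delta$ considered,

$$U(\lambda\Delta)\le C_*\max(\lambda^{s},\lambda^{1/2-s})\,U(\Delta)\qquad\text{for all }\lambda>0.\tag{3}$$

This covers every inertial-range law $S_p\sim\Delta^{\zeta_p}$ with $0<\zeta_p<p/2$.

A *filter* is a smooth function $G$ of unit integral supported in the closed unit ball. It need not be symmetric. With $G_\Delta=\Delta^{-3}G(\cdot/\Delta)$, $\overline{\mathbf u}=G_\Delta*\mathbf u$ and $\boldsymbol\tau=\overline{\mathbf u\otimes\mathbf u}-\overline{\mathbf u}\otimes\overline{\mathbf u}$, the local fluxes of [4] are

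$$\Pi_{E,\Delta}=-\nabla\overline{\mathbf u}:\boldsymbol\tau,\qquad \Pi_{H,\Delta}=-2\nabla\overline{\boldsymbol\omega}:\boldsymbol\tau .\tag{4}$$

We treat them together, with $n=1$ for $X=E$ and $n=2$ for $X=H$. The exponents $\zeta_p^X$ are defined by $\langle|\Delta^n\Pi_{X,\Delta}|^{p/3}\rangle\sim\Delta^{\zeta^X_p}$. Refined similarity thus concerns the quotient

$$Q_X(G,\Delta)=\frac{\langle|\Delta^n\Pi_{X,\Delta}|^{p/3}\rangle}{S_p(\Delta)} .\tag{5}$$

Two classes of divergence-free fields will be exceptional. Call a vector *horizontal* if it is orthogonal to $\mathbf e_3$. Up to a rotation and an added constant, a field is

$$\begin{aligned}&\textit{parallel}&&\text{if }\ \mathbf u=w(x_1,x_2)\,\mathbf e_3\ \text{ or }\ \mathbf u=\mathbf g(x_3),\\ &\textit{planar}&&\text{if }\ \mathbf u=\mathbf v(x_1,x_2)+\mathbf g(x_3),\end{aligned}\tag{6}$$

where $\mathbf v$ and $\mathbf g$ are horizontal. Let $\mathcal D_E$ consist of the parallel fields, and $\mathcal D_H$ of the parallel and the planar fields. In the ball of radius $\Delta$ about a point, let $d_X$ be the root-mean-square distance of $\mathbf u$ from $\mathcal D_X$, and $a$ its distance from the constants. Then $d_H\le d_E\le a$, and $\|a\|_p\le U(\Delta)$ by Minkowski's inequality. Hence

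$$D_X(\Delta)=\langle d_X^{\,p}\rangle/S_p(\Delta)\quad\text{satisfies}\quad 0\le D_H\le D_E\le1.\tag{7}$$

These numbers involve no filter. They measure how far the events dominating $S_p$ are from the exceptional flows.

"Almost every filter" is meant in the spirit of prevalence [10]. Take any filter $G_0$ positive in the open unit ball, and any $0<\epsilon<1$. Choose smooth kernels $K_i$ of zero integral, compactly supported in the open ball, whose span is $C^2$-dense among smooth zero-integral functions supported in the closed ball. Scale them so that $|K_i|\le2^{-i}\epsilon G_0$ and $\|K_i\|_{C^{i+1}}\le2^{-i}\epsilon$. Then

$$G=G_0+\sum_{i\ge1}\xi_iK_i,\qquad \xi_i\ \text{independent and uniform on }[-1,1],\tag{8}$$

is a nonnegative filter as close to $G_0$ as we please. The symbols $\mathrm{Prob}$ and $\mathbb E$ refer to the $\xi_i$ only. Our main result is the following pair of bounds, valid for $X=E$ and $X=H$.

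**(A)** *For every filter, $Q_X(G,\Delta)\le C_G\,D_X(\Delta)^{1/3}$, where $C_G$ depends only on $G$ and $p$.*

**(B)** *For every $\kappa>0$ there are $c>0$ and a power of two $\Lambda$, depending only on $\kappa,p,s,C_*$ and the family (8), with this property. If (3) holds at $\Delta$ and $D_X(\Delta)\ge\kappa$, then*

$$\mathrm{Prob}\{\,Q_X(G,\Lambda\Delta)<c\,\theta^{p}\,\}\le C_0\,\theta\qquad\text{for all }0<\theta<1,\tag{9}$$

*where $C_0$ is an absolute constant.*

The constants do not otherwise depend on the flow, so both bounds apply at finite Reynolds number. For an infinite inertial range, let $\Delta\to0$ along $\Delta_j=2^{-j}L$. If $D_X\to0$, then $Q_X\to0$ for every filter by (A). If instead $D_X\ge\kappa$ infinitely often, then (9) gives $Q_X\ge c\theta^p$ infinitely often with probability at least $1-C_0\theta$. Letting $\theta\to0$, we obtain the criterion:

$$Q_X\not\to0\ \text{ for almost every filter}\quad\Longleftrightarrow\quad D_X\not\to0 .\tag{10}$$

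When the moments obey power laws up to constant factors, the left side says exactly that $\zeta_p^X=\zeta_p$.

If $D_X$ stays bounded below, no power law need be assumed for the flux. The Borel–Cantelli lemma with $\theta=j^{-2}$ gives, for almost every filter and all large $j$,

$$c\,j^{-2p}\le Q_X(G,\Delta_j)\le C_G ,\qquad\text{and hence}\qquad \zeta_p^X=\zeta_p ,\tag{11}$$

with exponents understood as limits of logarithmic slopes along $\Delta_j$.

There is a simple test for this case. Every field in $\mathcal D_H$ has a constant component. For any one nonnegative filter, the least eigenvalue of $\boldsymbol\tau$ therefore obeys $\lambda_{\min}\le Cd_H^2$. Consequently,

$$\langle\lambda_{\min}^{p/2}\rangle\ge\kappa\,S_p\ \text{ at all small scales}\quad\Longrightarrow\quad\zeta_p^E=\zeta^H_p=\zeta_p\ \text{ for almost every filter.}\tag{12}$$

Also, since $D_H\le D_E$, if $Q_H\not\to0$ for even one filter, then $Q_E\not\to0$ for almost every filter.

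We first prove (A). Set $\Delta=1$ and work at the origin. Let $\mathsf T$ be the symmetric part of $\nabla\mathbf u$ if $X=E$, and of $\nabla\boldsymbol\omega$ if $X=H$. It is traceless. For a smooth compactly supported kernel $K$, write $\mathbf u_K$, $\mathsf M_K$, $\mathsf T_K$ for the values at the origin of $K*\mathbf u$, $K*(\mathbf u\otimes\mathbf u)$, $K*\mathsf T$. Then

$$\Pi_X=-n\,\mathsf T_G:(\mathsf M_G-\mathbf u_G\otimes\mathbf u_G).\tag{13}$$

Moving the derivatives onto $G$ shows that this is a bounded cubic form in $\mathbf u\in L^2(B_1)$, where $B_R$ denotes the ball of radius $R$. It is unchanged by adding a constant to $\mathbf u$.

The form vanishes on $\mathcal D_X$. Indeed, for $w\,\mathbf e_3$ only $\tau_{33}$ is nonzero, while $T_{33}=0$. For the other fields in $\mathcal D_X$ the stress is horizontal, while the horizontal block of $\mathsf T$ is zero. Subtracting the mean of $\mathbf u$ and comparing with a nearly closest field of $\mathcal D_X$, we get $|\Pi_X|\le C\,d_X\,a^2$. Hölder's inequality now gives (A).

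The proof of (B) rests on a converse, which is a *rigidity* statement.

**(R)** *Let $\mathbf u$ be divergence-free, with $\int_{B_R}|\mathbf u|^2=o(R^4)$ as $R\to\infty$. If (13) vanishes for every smooth compactly supported $G$ of unit integral, then $\mathbf u\in\mathcal D_X$.*

The growth condition has two consequences that we use below. A polynomial component of $\mathbf u$ must be constant. A constant combination of first or second derivatives of $\mathbf u$ must be zero, as one sees by testing it against $R^{-3}\phi(\mathbf x/R)$.

The idea is that the flux is also a cubic polynomial in the *filter*. Fix one $G$ and subtract a constant so that $\mathbf u_G=0$. Replace $G$ by $G+tK$, where $\int K=0$. The coefficients of $t^3$ and $t^2$ in (13) must vanish, so

$$\mathsf T_K:\mathbf u_K\otimes\mathbf u_K=0,\tag{14}$$

$$\mathsf T_K:\mathsf M_K=\mathsf T_G:\mathbf u_K\otimes\mathbf u_K .\tag{15}$$

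Let $V$ be the linear space of all the vectors $\mathbf u_K$ with $\int K=0$. A component of $\mathbf u$ orthogonal to $V$ is annihilated by all such kernels and by $G$, so it is zero. Thus $\mathbf u$ takes its values in $V$.

Suppose $\int K'=0$ and $\mathbf u_{K'}=0$. Replacing $K$ by $K+K'$ in (14) shows that the quadratic form $\mathsf T_{K'}$ vanishes on $V$. Hence the restriction of $\mathsf T_K$ to $V$ is a linear function $\beta(\mathbf u_K)$. In the sense of distributions, this means

$$\mathsf T|_V=\beta(\mathbf u)+\text{const},\qquad\text{with}\quad \mathbf z\cdot\beta(\mathbf z)\,\mathbf z=0\ \text{ for all }\mathbf z\in V .\tag{16}$$

We consider each possible dimension of $V$.

If $\dim V\le1$, then $\mathbf u=w\,\mathbf e_3$ in suitable axes, and incompressibility gives $\partial_3w=0$. The field is parallel.

If $\dim V=2$, take $V$ horizontal. The second condition in (16) forces

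$$\beta_{11}=2\mu z_2,\qquad\beta_{22}=2\mu'z_1,\qquad\beta_{12}=-\mu z_1-\mu'z_2 .$$

Thus $\beta(\mathbf z)$ is the symmetric part of $2(\mu,-\mu')\otimes(z_2,-z_1)$, and a horizontal rotation makes $\mu'=0$.

For energy, $\mathsf T|_V$ is traceless, so $\mu u_2$ is constant and $\mu=0$. Then $\mathsf T|_V=0$, and $\mathbf u$ is a rigid motion in each horizontal plane:

$$\mathbf u=\mathbf g(x_3)+\Omega(x_3)\,\mathbf e_3\times\mathbf x .$$

This gives $\int_{B_R}|\mathbf u|^2\ge cR^4\int_{-R/2}^{R/2}\Omega^2$. Hence $\Omega=0$ and the field is parallel.

For helicity, the horizontal vorticity is $(-\partial_3u_2,\partial_3u_1)$. Using $\partial_2u_2=-\partial_1u_1$, Eq. (16) becomes

$$-\partial_1\partial_3u_2=2\mu u_2+c_1,\qquad \partial_2\partial_3u_1=c_2,\qquad \partial_1\partial_3u_1=-\mu u_1+c_3 .\tag{17}$$

Applying $\partial_2$ to the first equation gives $\partial_1^2\partial_3u_1=-2\mu\,\partial_1u_1$. Applying $\partial_1$ to the third gives $\partial_1^2\partial_3u_1=-\mu\,\partial_1u_1$. If $\mu\ne0$, then $\partial_1u_1=0$ and the third equation makes $u_1$ constant, contrary to $\dim V=2$. So $\mu=0$ and the constants vanish. It follows that $\partial_1\partial_3\mathbf u=\partial_2\partial_3\mathbf u=0$, and the field is planar.

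It remains to exclude $\dim V=3$. Take the divergence of (16), followed by the curl when $X=H$. The result equates $(\nabla^2)^n\mathbf u$ with a constant-coefficient operator of order $n$ applied to $\mathbf u$. The symbol of this system is invertible at large wavenumber, so the Fourier transform of $\mathbf u$ has *compact support*. If $\beta=0$, the support is the origin and $\mathbf u$ is constant. Hence $\beta\ne0$.

Linear maps from $\mathbb R^3$ to traceless symmetric matrices form a space of dimension 15. The map $\beta\mapsto\mathbf z\cdot\beta(\mathbf z)\mathbf z$ sends it onto the 10-dimensional space of cubic forms. To see this, note that totally symmetric traceless tensors give the harmonic cubics, while

$$\beta(\mathbf z)=\mathbf e\otimes\mathbf z+\mathbf z\otimes\mathbf e-\tfrac23(\mathbf e\cdot\mathbf z)\mathsf I\quad\text{gives}\quad\tfrac43(\mathbf e\cdot\mathbf z)|\mathbf z|^2 .$$

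The kernel therefore has dimension 5. It contains, and so equals, the five-dimensional space of commutators $\beta(\mathbf z)=[\mathsf A,\mathbf z\times]$ with $\mathsf A$ symmetric and traceless. In the principal axes of $\mathsf A$, the diagonal of $\beta$ vanishes and

$$\beta_{23}=\alpha_1z_1,\qquad\beta_{31}=\alpha_2z_2,\qquad\beta_{12}=\alpha_3z_3,\qquad\alpha_1+\alpha_2+\alpha_3=0 .\tag{18}$$

At least two of the $\alpha_i$ are nonzero, say $\alpha_1$ and $\alpha_2$.

Now replace $K$ by $K+K'$ in (15), with $\int K'=0$ and $\mathbf u_{K'}=0$ as before. Since $\mathsf T_{K'}=0$, we find $\beta(\mathbf z):\mathsf M_{K'}=0$ for all $\mathbf z$. Every kernel that annihilates $1,u_1,u_2,u_3$ thus annihilates $u_2u_3$ and $u_3u_1$. Therefore

$$u_2u_3,\ u_3u_1\ \in\ \mathrm{span}\{1,u_1,u_2,u_3\}.\tag{19}$$

Let $h_i$ be the maximum of $\mathbf k\cdot\mathbf e$ over the support of $\hat u_i$. Each $u_i$ is real and nonconstant, so its spectrum contains a pair $\pm\mathbf k\neq0$. We may therefore choose $\mathbf e$ with all $h_i>0$. By the Titchmarsh–Lions theorem [11], the convex hull of the support of a convolution of compactly supported distributions is the sum of the two convex hulls. Hence (19) requires

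$$h_2+h_3\le\max_ih_i,\qquad h_3+h_1\le\max_ih_i .$$

The first inequality forces $h_1>h_2$ and the second forces $h_2>h_1$. This contradiction proves (R).

To pass from (R) to an inequality we use compactness, as in Ehrling's lemma. Keep $\Delta=1$. Let $\rho$ be the standard Gaussian density, let $\mathrm{av}$ denote a spatial mean, and put

$$m(r)^2=\int d\mathbf x\,\rho(\mathbf x)\;\underset{|\mathbf y|\le r}{\mathrm{av}}\,|\mathbf u(\mathbf x+\mathbf y)-\mathbf u(\mathbf x)|^2,$$

$$N=\sum_{j\le0}2^{-js/2}m(2^j)+\sum_{j>0}2^{-j(1-s)/2}m(2^j).\tag{20}$$

Minkowski's inequality and homogeneity give $\|m(r)\|_p\le U(r)$. Thus (3) yields $\|N\|_p\le C\,U(1)$.

Let $\mathcal X$ be the set of divergence-free fields with zero mean on $B_1$ and $N\le1$. For $\mathbf x\in B_1$ and $R\ge1$, the ball of radius $2R$ about $\mathbf x$ contains $B_R$. For fields in $\mathcal X$ and dyadic $R\ge 1$, it follows that

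$$\underset{B_R}{\mathrm{av}}\,|\mathbf u|^2\le C\,m(2R)^2\le CR^{1-s}.\tag{21}$$

In particular $a\le CN$ for any field, and all members of $\mathcal X$ satisfy the growth condition in (R).

For dyadic $r\le1$, a member of $\mathcal X$ differs from its moving average over balls of radius $r$ by at most $C_R\,m(r)\le C_R\,r^{s/2}$ in $L^2(B_R)$. That averaging is a compact operator from $L^2(B_{R+1})$ to $L^2(B_R)$. So $\mathcal X$ is precompact in $L^2_{\rm loc}$, and it is closed by Fatou's lemma.

Define $F_\Lambda=\mathbb E\,|\Pi_{X,\Lambda}(\mathbf 0)|$. Both $F_\Lambda$ and $d_X$ are continuous on $\mathcal X$. If $F_\Lambda=0$, then by continuity the flux vanishes for every $\xi$ in the cube. Being polynomial, it then vanishes for every real $\xi$ with finitely many nonzero entries. By density it vanishes for every smooth kernel of unit integral supported in $B_\Lambda$. The converse is clear.

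For fixed $\eta>0$, the compact sets $\{\mathbf u\in\mathcal X: F_\Lambda=0,\ d_X\ge\eta\}$ therefore decrease as $\Lambda$ runs through the powers of two. By (R) their intersection is empty, so one of them is empty. For that $\Lambda$, the function $F_\Lambda$ has a positive lower bound on $\{\mathbf u\in\mathcal X:d_X\ge\eta\}$. Normalizing an arbitrary field by $N$, we conclude that either $d_X\le\eta N$ or $F_\Lambda\ge cN^3\ge c'd_X^3$. In both cases,

$$d_X\le\eta N+C_\eta\,F_\Lambda^{1/3}.\tag{22}$$

This *pointwise* form of refined similarity holds for every divergence-free field with $N<\infty$.

Take the $L^p$ norm of (22). If $D_X\ge\kappa$, then $\|d_X\|_p\ge\kappa^{1/p}U(1)$. Choose $\eta$ so small that $\eta\|N\|_p$ is at most half of this bound. Then

$$\langle F_\Lambda^{p/3}\rangle\ge c\,S_p(1)\ge c\,\Lambda^{-p}S_p(\Lambda),\tag{23}$$

where the last step is the triangle inequality for increments.

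Finally we remove the average over filters. The Carbery–Wright inequality [12] states that a polynomial $P$ of degree at most three, in any finite number of independent uniform variables, obeys

$$\mathrm{Prob}\{|P|<\theta^3\,\mathbb E|P|\}\le C\theta\tag{24}$$

with an absolute constant $C$. It applies to $P=\Pi_{X,\Lambda}(\mathbf 0)$ for each realization of $\mathbf u$, since the truncations in $\xi$ converge uniformly.

Let $\chi$ be the indicator of $|P|<\theta^3F_\Lambda$. Then $\mathbb E\langle\chi F_\Lambda^{p/3}\rangle\le C\theta\langle F_\Lambda^{p/3}\rangle<\infty$. By Markov's inequality, all filters outside a set of probability $2C\theta$ satisfy

$$\langle|P|^{p/3}\rangle\ge\theta^p\langle(1-\chi)F_\Lambda^{p/3}\rangle\ge\tfrac12\theta^p\langle F_\Lambda^{p/3}\rangle .\tag{25}$$

Together with (23), this proves (B).

The word "almost" cannot be dropped from (10), because *isotropic* filters have additional blind spots. Consider the pure swirl

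$$\mathbf u=|\mathbf x|^{h-1}\,\mathbf e_3\times\mathbf x,\qquad -3/p<h<1/2-3/p .\tag{26}$$

Cut it off radially inside a periodic box, then translate and rotate it at random. Direct integration gives $S_p\sim\Delta^{hp+3}$, so (3) holds.

Let the filter be isotropic and nonnegative, and let $\Delta$ be small. Reflection in a plane containing the axis reverses $\mathbf u$. Since $\Pi_E$ is a scalar that is odd in $\mathbf u$, it vanishes on every such plane, and so everywhere.

The helicity flux does not vanish. On the axis $\boldsymbol\tau=\mathrm{diag}(t,t,0)$ with $t>0$, so $\Pi_H=2t\,\partial_3\overline\omega_3$. For the field (26) this is not identically zero, because $\overline\omega_3\simeq2|x_3|^{h-1}$ far along the axis. By scaling, $|\Delta^2\Pi_H|\ge c\Delta^{3h}$ on a volume of order $\Delta^3$, and $Q_H$ is bounded below.

Such a filter thus sees $\zeta_p^H=\zeta_p$ and no energy flux at all. Yet (A) gives $D_E\ge D_H\ge c$, so almost every filter (8) sees $\zeta_p^E=\zeta_p^H=\zeta_p$.

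Equality is recovered within the isotropic class under a stronger hypothesis. Let $K_1,K_2,K_3,K$ now be smooth isotropic kernels of zero integral, compactly supported in the open unit ball, and let $K_4=\Lambda^3K(\Lambda\,\cdot)$. With $\Delta=1$ and $0<\kappa\le1$, let $\mathcal O$ be the event that the matrix with columns $\mathbf u_{K_1},\mathbf u_{K_2},\mathbf u_{K_3}$ has least singular value at least $\kappa a>0$.

**(C)** *There is $C_1\ge1$, depending only on $K_1,K_2,K_3,K$, with this property. Suppose that for some $\Lambda\ge C_1/\kappa^2$,*

$$\|\mathbf 1_{\mathcal O}\,\Lambda^{-n}\mathsf T_{K_4}\|_p\ge\kappa\,U(1/\Lambda).\tag{27}$$

*Then the bound (9) holds for $Q_X(G,\Delta)$ and the isotropic filters $G=G_0+\epsilon\sum_{i=1}^4\xi_iK_i$. Here $G_0$ is isotropic, $\epsilon>0$ is small, and $c$ depends only on $p,\kappa,\Lambda,\epsilon$ and the kernels.*

Condition (27) says that the intense small-scale events are not confined to places where three larger-scale band velocities are coplanar.

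To prove (C), put $F=\mathbb E|\Pi_X|$. The left side of (14), as a cubic form on the span of $K_1,\dots,K_4$, is proportional to the leading part of $\Pi_X$ as a polynomial in $\xi$. All norms on these polynomials are equivalent, so its coefficients are at most $CF$.

On $\mathcal O$, choose $K'=K_4-\sum_{i\le3}c_iK_i$ with $\mathbf u_{K'}=0$. Then $|\mathbf c|\le|\mathbf u_{K_4}|/(\kappa a)\le C\Lambda^{3/2}/\kappa$. For any unit vector $\mathbf e$, some combination $K''$ of $K_1,K_2,K_3$ with coefficients at most 1 has $\mathbf u_{K''}=\kappa a\,\mathbf e$. The values of the cubic form at $K''+K'$ and at $K''$ differ by $\kappa^2a^2\,\mathbf e\cdot\mathsf T_{K'}\mathbf e$. Hence $a^2|\mathsf T_{K'}|\le C_{\Lambda,\kappa}F$.

Since $|\mathsf T_{K_i}|\le Ca$ for $i\le3$, we also have

$$|\mathsf T_{K'}|\ge Y:=\big(|\mathsf T_{K_4}|-C|\mathbf u_{K_4}|/\kappa\big)_+,\qquad Y\le C_\Lambda a .$$

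Thus $Y^3\le C_{\Lambda,\kappa}F$ on $\mathcal O$. Because $\|\mathbf u_{K_4}\|_p\le CU(1/\Lambda)$, Eq. (27) gives

$$\|\mathbf 1_{\mathcal O}Y\|_p\ge(\kappa\Lambda^n-C/\kappa)\,U(1/\Lambda)\ge c\,U(1)$$

once $C_1$ is large. So $\langle F^{p/3}\rangle\ge cS_p(1)$, and (24)–(25) finish the proof.

These results bear directly on the observations of [4]. The ordering $\zeta_p^H<\zeta_p^E=\zeta_p$ reported there was obtained by extended self-similarity over less than a decade of scales. As a statement about asymptotic exponents, it is already incompatible with the upper bounds of [7,8]. The criterion (10) says what replaces it. For generic filters, $\zeta_p^H<\zeta^E_p$ is possible only if the dominant events become parallel shear flows. If they become neither parallel nor planar, the three sets of exponents coincide. The example (26) shows that a symmetric filter can also produce $\zeta_p^H<\zeta_p^E$, at the price of violating the RSH for energy.

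The contrast found in [4] between a skewed energy flux and a nearly symmetric helicity flux also has a counterpart here. Suppose that $\langle\Pi_E\rangle=\varepsilon$, $\langle\Pi_H\rangle=\delta$ and $S_3\le C\varepsilon\Delta$. Then (A) gives $S_3\ge c\varepsilon\Delta$ and $D_E\ge c$ at order three, so a cascade cannot become parallel at that order. It also gives $\langle\Pi_E\rangle\ge c\langle|\Pi_E|\rangle$. If $D_H$ is bounded below as well, (B) gives $\langle|\Pi_H|\rangle\ge c\varepsilon/\Delta$ for most filters. The forward and backward parts of the helicity flux then cancel up to a fraction $O(\Delta|\delta|/\varepsilon)$.

Our theorems are kinematic. They do not prove that Navier–Stokes turbulence stays away from the flows (6) at every order. Nor do they settle the case of one prescribed filter such as the Gaussian, the orders $p<2$, or the separate helical channels. For generic filters they reduce refined similarity, for both invariants, to one geometric question about the intense events, which can be tested by measuring the smallest principal stress in (12).

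**References**

[1] J.-J. Moreau, C. R. Acad. Sci. Paris **252**, 2810 (1961); H. K. Moffatt, J. Fluid Mech. **35**, 117 (1969).

[2] A. Brissaud, U. Frisch, J. Léorat, M. Lesieur and A. Mazure, Phys. Fluids **16**, 1366 (1973); R. H. Kraichnan, J. Fluid Mech. **59**, 745 (1973).

[3] R. H. Kraichnan, J. Fluid Mech. **62**, 305 (1974).

[4] Q. Chen, S. Chen, G. L. Eyink and D. D. Holm, Phys. Rev. Lett. **90**, 214503 (2003); arXiv:nlin/0203059.

[5] Z. Yan, X. Li, C. Yu, J. Wang and S. Chen, J. Fluid Mech. **894**, R2 (2020); D. Capocci *et al.*, arXiv:2301.04193; H. Yao *et al.*, arXiv:2307.06546.

[6] A. A. Mailybaev, arXiv:2010.13089; A. A. Mailybaev and S. Thalabard, arXiv:2105.09403.

[7] G. L. Eyink, J. Stat. Phys. **78**, 335 (1995).

[8] G. L. Eyink, Physica D **207**, 91 (2005); A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, Nonlinearity **21**, 1233 (2008).

[9] A. W. Vreman, Phys. Fluids **16**, 3670 (2004).

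[10] B. R. Hunt, T. Sauer and J. A. Yorke, Bull. Amer. Math. Soc. **27**, 217 (1992).

[11] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Theorem 4.3.3.

[12] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).
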